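\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{situ}[thm]{Situation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{\mathbf p}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Floer cohomology of flux deformations]
{Floer cohomology of flux deformations and semisimple quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small deformations $L(u)$ of a Lagrangian submanifold $L$ are parametrized, up to Hamiltonian isotopy, by $u\in H^1(L;\R)$. We consider the conjecture, due to Abouzaid, Fukaya, Oh, Ohta and Ono, that semisimplicity of quantum cohomology allows only finitely many of them to have nonzero Floer cohomology. We show that it fails in every real dimension $2n\ge 6$. The complex quadric of dimension $n\ge3$ contains Lagrangian submanifolds, with arbitrarily large first Betti number, for which \emph{every} small deformation has nonzero Floer cohomology. The simplest example is a connected sum of two copies of $S^1\times S^2$ in the quadric threefold. The bound on the dimension is sharp.
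\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $(X,\omega)$ be a closed symplectic manifold and $L$ a closed connected relatively spin Lagrangian submanifold. The graph of a small closed one-form of class $u\in H^1(L;\R)$, taken in a Weinstein neighborhood, is a Lagrangian submanifold $L(u)$. This article concerns the set of those $u$ for which $L(u)$ has a weak bounding cochain with nonzero Floer cohomology over the Novikov field $\Lambda$.

For a linear subtorus of a symplectic torus this set contains a neighborhood of $0$. It can also be infinite in $S^2\times S^2$, if the bulk class $\mathfrak b$ is allowed to vary with $u$ \cite{FOOO2}. Suppose however that $\mathfrak b$ is fixed and that the quantum cohomology $QH_{\mathfrak b}(X;\Lambda)$ is semisimple. Then the number of pairwise disjoint Lagrangian submanifolds with nonzero Floer cohomology is bounded \cite{FOOO3}. So our set is finite whenever the $L(u)$ can be taken pairwise disjoint, for example when $L$ is a torus. The case of a general $L$ is the subject of \cite[Conjecture 30.12]{AFOOO}, where a connection with the Lagrangian flux conjecture is also suggested. (See \cite{ACLS} for the latter.)

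We prove that finiteness fails in each complex quadric of dimension $n\ge3$. For the Lagrangian submanifolds $L$ which we construct, the first Betti number is positive and
\begin{equation}\label{eq:intro}
\dim_\Lambda HF(L(u),\rho_u,b_u)=2\qquad\text{for all small }u\in H^1(L;\R).
\end{equation}
Here $\rho_u$ is a flat line bundle, $b_u$ is a weak bounding cochain, and the bulk class is zero. The argument works near any Lagrangian sphere, under a mild condition on $c_1(X)$ (Theorem \ref{thm:main}).

The submanifold $L$ is not monotone in $X$, so we have to allow for disks of Maslov index zero and of negative Maslov index. We do not count them. Instead we proceed as follows.
\begin{enumerate}
\item We modify the zero section of $T^*S^n$ by finger moves and Lagrangian surgeries, so that the result $L$ is monotone \emph{in $T^*S^n$}. (Propositions \ref{prop:model} and \ref{prop:L}.)
\item We shrink $L$ into a small neighborhood of the sphere in $X$. We prove that the disks of least area already cancel all the cohomology of $L$ other than $H^0$ and $H^n$. (Proposition \ref{prop:acyclic}.)
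\item We combine this cancellation with the $A_\infty$ relations, cyclic symmetry and the divisor axiom to control the contributions of all the other disks. This gives \eqref{eq:intro}.
\end{enumerate}
The results are stated in Section \ref{sec:statement}, and Section \ref{sec:review} lists what we use from Lagrangian Floer theory. Steps (1) and (2) take up Sections \ref{sec:construction} and \ref{sec:small}. Step (3) depends on the parity of $n$ and is divided between Sections \ref{sec:odd} and \ref{sec:even}. In Section \ref{sec:low} we check that there is no counterexample for $n\le2$.

\begin{rem}
Related constructions appear in several earlier works. The surgery is that of Polterovich \cite{Po}. Abouzaid and Smith \cite{AS} used it to produce Lagrangian submanifolds of different topology which are isomorphic in a wrapped Fukaya category. Abouzaid and Imagi \cite{AI} used it to produce branched Lagrangian submanifolds close to a zero section. Hicks \cite{Hi}, following an idea of Abouzaid and Auroux, gave a monotone Lagrangian submanifold whose Floer cohomology is nonzero but smaller than its ordinary cohomology, as happens for ours. Summands $S^1\times S^{n-1}$ also occur in the Lagrangian submanifolds of $\C^n$ found in \cite{EEMS}, but those are displaceable. The separate treatment of the disks below an area threshold goes back to Chekanov \cite{Ch}, and the comparison of $L(u)$ with $L$ is Fukaya's \cite{Fu}. What is new here is that the added topology leaves the Floer cohomology in $X$ defined and nonzero for all small values of the flux.
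\end{rem}

\section{Statement of the results}\label{sec:statement}

Let $\Lambda$ be the field of series $\sum c_iT^{\lambda_i}$ with $c_i\in\C$, $\lambda_i\in\R$ and $\lambda_i\to\infty$. We write $\val$ for its valuation, $\Lambda_0$ for the valuation ring and $\Lambda_+$ for the maximal ideal. The valuation of a vector or of a matrix is the least valuation of its entries.

For a closed connected Lagrangian submanifold $L$ we fix a Weinstein neighborhood and closed one-forms $\alpha_u$ of class $u$, depending linearly on $u\in H^1(L;\R)$. For small $u$ let $L(u)$ be the graph of $\alpha_u$. Its Hamiltonian isotopy class does not depend on these choices.

\begin{defn}
Let $\mathfrak b\in H^{\rm even}(X;\Lambda_0)$. A relatively spin Lagrangian submanifold is \emph{$\mathfrak b$-essential} if it carries a flat complex line bundle $\rho$ and a weak bounding cochain $b$ for which its $\mathfrak b$-deformed Floer cohomology over $\Lambda$ is nonzero. When $\mathfrak b=0$ we say \emph{essential}, and denote the Floer cohomology by $HF(L,\rho,b)$.
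\end{defn}

We use the following formulation of the problem. The wording is ours.

\begin{conj}[See {\cite[Conjecture 30.12]{AFOOO}}]\label{conj}
If $QH_{\mathfrak b}(X;\Lambda)$ is semisimple, then $L(u)$ is $\mathfrak b$-essential for at most finitely many $u$ in a sufficiently small neighborhood of $0$.
\end{conj}

\begin{situ}\label{situ:main}
$(X,\omega)$ is a closed symplectic manifold of dimension $2n\ge6$, and $S\subset X$ is a Lagrangian submanifold diffeomorphic to $S^n$. We assume
\begin{equation}\label{eq:c1}
2c_1(A)\notin\{n+1,\,2-n\}\qquad\text{for all }A\in H_2(X;\Z).
\end{equation}
We also fix an integer $\nu\ge1$. $\diamond$
\end{situ}

Condition \eqref{eq:c1} is the one which makes $S$ itself essential for degree reasons.

\begin{thm}\label{thm:main}
In Situation \ref{situ:main}, every neighborhood of $S$ contains a closed connected spin Lagrangian submanifold $L$ with the following properties.
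\begin{enumerate}
\item $H_1(L;\Z)\cong\Z^{2\nu}$.
\item For every $u$ in a neighborhood of $0\in H^1(L;\R)$ there are a flat line bundle $\rho$ and a weak bounding cochain $b$ on $L(u)$ such that
\[
\dim_\Lambda HF(L(u),\rho,b)=2.
\]
\item If $n$ is odd, then $L$ is the connected sum of $2\nu$ copies of $S^1\times S^{n-1}$, and {\rm(2)} holds with $b=0$ and arbitrary $\rho$.
\item Each Hamiltonian isotopy class contains $L(u)$ for at most countably many $u$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:quadric}
For every $n\ge3$, Conjecture \ref{conj} is false for the smooth quadric $Q^n\subset\C P^{n+1}$ with the Fubini--Study form and $\mathfrak b=0$.
\end{cor}

\begin{proof}
The quantum cohomology of $Q^n$ is semisimple \cite{CMP}. The real locus of $z_0^2=z_1^2+\dots+z_{n+1}^2$ is a Lagrangian sphere. The values of $2c_1$ are multiples of $2n$, whereas $n+1$ and $n-2$ lie strictly between $0$ and $2n$. So Theorem \ref{thm:main} applies.
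\end{proof}

\begin{rem}
By Theorem \ref{thm:main} (2) and (4), the conjecture remains false if ``finitely many'' is weakened to ``countably many'' or to ``a nowhere dense set of'', or if the $L(u)$ are counted up to Hamiltonian isotopy. We do not decide whether it holds for manifolds without Lagrangian spheres, such as $\C P^n$ with $n\ge3$.
\end{rem}

The remaining dimensions are covered by a short argument from known results.

\begin{prop}\label{prop:low}
Conjecture \ref{conj} is true if $\dim_\R X\le4$.
\end{prop}

\section{The filtered $A_\infty$ algebra: Review}\label{sec:review}

Let $L$ be a closed connected spin Lagrangian submanifold of a closed symplectic manifold $X$, and let $J$ be a tame almost complex structure. Put $H^i=H^i(L;\C)$ and $H^i_\Lambda=H^i\otimes\Lambda$. Let $\one\in H^0$ be the unit and $\pt\in H^n$ the class dual to a point.

A class $\beta\in H_2(X,L;\Z)$ has a boundary $\partial\beta\in H_1(L;\Z)$, an area $\omega(\beta)$ and a Maslov index $\mu(\beta)\in2\Z$. \emph{We identify two classes when these three invariants agree.}

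Lagrangian Floer theory provides linear maps
\[
\m_{k,\beta}:(H^*)^{\otimes k}\to H^*,\qquad k\ge0,
\]
of degree $2-k-\mu(\beta)$, which satisfy the filtered $A_\infty$ relations. We use the canonical model of \cite{Fu}, which refines that of \cite{FOOO1}; see also \cite{Yu,AFOOO}. It has the following properties.

\begin{enumerate}
\item[(I)] {\bf (Support)} $\m_{0,0}=\m_{1,0}=0$. If $\beta\ne0$, then $\m_{k,\beta}=0$ unless $\beta$ is a sum of classes of nonconstant $J$-holomorphic disks and spheres. We call such classes \emph{effective}. There are finitely many of them below any bound on the area.
\item[(II)] {\bf (Unit)} $\m_{2,0}(\one,x)=(-1)^{\deg x}\m_{2,0}(x,\one)=x$. Every other $\m_{k,\beta}$ vanishes when one of its inputs is $\one$.
\item[(III)] {\bf (Cyclic symmetry)} For the Poincar\'e pairing and $k\ge1$,
\[
\langle\m_{k,\beta}(x_1,\dots,x_k),x_0\rangle=\pm\langle\m_{k,\beta}(x_0,\dots,x_{k-1}),x_k\rangle,
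\]
where the sign depends only on the degrees.
\item[(IV)] {\bf (Divisor axiom)} For $\alpha\in H^1$,
\[
\sum_{i=0}^k\m_{k+1,\beta}(x_1,\dots,x_i,\alpha,x_{i+1},\dots,x_k)=\alpha(\partial\beta)\,\m_{k,\beta}(x_1,\dots,x_k).
\]
\item[(V)] {\bf (Least area)} Suppose that $\beta$ has the least area among effective classes, that it is not represented by a holomorphic sphere, and that its disks are simple and regular. Let $\mathcal M_2(\beta)$ be their moduli space with two boundary marked points, oriented by the spin structure. Then
\[
\langle\m_{1,\beta}(x),y\rangle=\pm\int_{\mathcal M_2(\beta)}\ev_1^*x\wedge\ev_0^*y,
\]
where the sign depends only on the degrees and dimensions.
\item[(VI)] {\bf (Flux)} For small $u$, choose a diffeomorphism of $X$ close to the identity which takes $L$ to $L(u)$, and use it to push $J$ forward. The same maps $\m_{k,\beta}$ then serve as the operations of $L(u)$, and the area of $\beta$ becomes $\omega(\beta)+u(\partial\beta)$.
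\end{enumerate}
In (VI) we have fixed the sign convention for $u$. Property (V) reflects the fact that the operations are defined by induction on the area, from Kuranishi structures compatible with the decomposition of a stable disk into its disk components (see \cite{FOOO4}). For a class of least area no other nonconstant disk is involved.

For $\rho\in\operatorname{Hom}(H_1(L;\Z),\C^*)$ and small $u$ put
\begin{equation}\label{eq:weights}
w(\beta)=\rho(\partial\beta)\,T^{\omega(\beta)+u(\partial\beta)},\qquad \m_k=\sum_\beta w(\beta)\,\m_{k,\beta}.
\end{equation}
For $b\in H^{\rm odd}\otimes\Lambda_+$ put
\[
\m_0^b=\sum_k\m_k(b,\dots,b),\qquad
\m_1^b(x)=\sum_{i,j}\m_{i+j+1}(b^{\otimes i},x,b^{\otimes j}).
\]
The element $\m_0^b$ is even and the operator $\m_1^b$ is odd. The $A_\infty$ relations and (II) give, for every $b$,
\begin{equation}\label{eq:bianchi}
\m_1^b(\m_0^b)=0,\qquad \m_1^b(\one)=0.
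\end{equation}
One calls $b$ a \emph{weak bounding cochain} if $\m_0^b\in\Lambda\one$. In that case $(\m_1^b)^2=0$, and $HF(L(u),\rho,b)$ is the cohomology of $(H^*_\Lambda,\m_1^b)$. It is a $\Z/2$-graded algebra with unit $[\one]$, and its Euler characteristic is $\chi(L)$. Hamiltonian invariance \cite{FOOO1} gives one more property.
\begin{enumerate}
\item[(VII)] {\bf (Intersections)} If $\varphi$ is a Hamiltonian diffeomorphism and $\varphi(L(u))$ is transverse to $L(u)$, then
\[
\dim_\Lambda HF(L(u),\rho,b)\le\#\bigl(L(u)\cap\varphi(L(u))\bigr).
\]
\end{enumerate}

We record two consequences.

\begin{lem}\label{lem:top}
The $H^n$-component of $\m_{k,\beta}$ vanishes if $k\ge1$ and $(k,\beta)\ne(2,0)$. It also vanishes if $k=0$ and $\partial\beta$ has infinite order.
\end{lem}

\begin{proof}
For the first claim take $x_0=\one$ in (III) and use (II). For the second, choose $\alpha\in H^1$ with $\alpha(\partial\beta)\ne0$ and apply the first claim to $\m_{1,\beta}(\alpha)=\alpha(\partial\beta)\m_{0,\beta}$.
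\end{proof}

\begin{lem}\label{lem:flux}
Given $\epsilon>0$, the inequality $|u(\partial\beta)|\le\epsilon\,\omega(\beta)$ holds for all effective $\beta$ once $u$ is small enough.
\end{lem}

\begin{proof}
Suppose (VI) applies to $\pm u/\epsilon$. Then $\beta$ is effective for $L(\pm u/\epsilon)$, so its areas $\omega(\beta)\pm u(\partial\beta)/\epsilon$ are positive.
\end{proof}

\section{Construction of the Lagrangian submanifolds}\label{sec:construction}

\subsection{The idea of the construction}

We first find a Darboux box in which $\R^m\subset\C^m$ appears as two parallel sheets. Pushing one sheet through the other creates two double points, which we remove by surgery. This adds two loops. With the right choice of surgeries their Maslov indices are $0$ and $m-1$, and the second has larger area than the first. Changing the way in which the sheets are joined \emph{outside} the box adds the same constant to both areas. We use this freedom to make the first area zero, and the result is then monotone.

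\subsection{The local model}

On $\C^m=T^*\R^m$ we use coordinates $q+ip$ and $\omega=\sum dq_i\wedge dp_i$. The area of a loop $\ell$ is $\omega(\ell)=-\int_\ell p\,dq$. The \emph{phase} $\theta\in\R/\Z$ of the Lagrangian plane $U\R^m$, $U\in U(m)$, is given by $(\det U)^2=e^{2\pi i\theta}$. The Maslov index $\mu(\ell)$ of a loop in a Lagrangian submanifold is the total change of phase along it.

\begin{prop}\label{prop:model}
Let $m\ge3$ be odd and $\nu\ge1$. There is an embedded Lagrangian submanifold $N\subset\C^m$ with the following properties.
\begin{enumerate}
\item $N$ coincides with $\R^m$ outside a compact set. It is the connected sum of $\R^m$ and $2\nu$ copies of $S^1\times S^{m-1}$.
\item There is $a_1>0$ such that $(\omega(\ell),\mu(\ell))\in\Z\cdot(a_1,m-1)$ for every loop $\ell$ in $N$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat $\nu=1$, since the modification can be repeated in disjoint translates of its support.

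By \cite[Lemma 8.2]{Mi} there is a function $f:\R^m\to\R$, equal to $q_1$ outside a compact set, with exactly two critical points $c_0,c_1$. They are nondegenerate, $c_j$ has index $j$, and $f(c_0)<f(c_1)$. After rescaling and translating we may assume that $f-q_1$ is supported in $(-1,1)^m\cap\{q_2>0\}$. Choose $R>\sup|df|$ and let
\[
\mathcal U=\{(q,p)\mid |q_i|<1,\ |p_i|<R\text{ for all }i\}.
\]

\smallskip\noindent(Step 1: Two sheets.)
Take $M$ so large that there is a function $g$ supported in $(1,M-1)$ with $|g'|\le1/4$ and with $g\ge R$ on $[M/3,2M/3]$. For a parameter $s\in\R$ choose smooth functions $F_1,G_1$ on $\R$ with
\[
F_1(t)=\begin{cases}0&t\le M/3,\\ t-M+s&t\ge2M/3,\end{cases}
\qquad
G_1'(t)=\begin{cases}0&t\le1/4,\\-M&t\ge3/4,\end{cases}
\]
where $G_1$ is independent of $s$. Put $F(q)=F_1(q_1)+q_2g(q_1)$ and $G(p)=G_1(p_1)$. Let $\Psi$ be the symplectomorphism $(q,p)\mapsto(q,p+\nabla F(q))$ followed by $(q,p)\mapsto(q+\nabla G(p),p)$. The point $\Psi(x,0)$ has coordinates
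\[
p_1=F_1'(x_1)+x_2g'(x_1),\qquad p_2=g(x_1),\qquad q_1=x_1+G_1'(p_1),
\]
together with $q_i=x_i$ for $i\ge2$ and $p_i=0$ for $i\ge3$.

Suppose $\Psi(x,0)\in\mathcal U$. Then $|x_2|<1$ and $x_1\notin[M/3,2M/3]$. If $x_1<M/3$, then $|p_1|\le1/4$, so $x_1=q_1\in(-1,1)$ and $p=0$. If $x_1>2M/3$, then $p_1\ge3/4$, so $x_1=q_1+M>M-1$ and $p=e_1:=(1,0,\dots,0)$. Therefore
\[
\Psi(\R^m)\cap\mathcal U=A\sqcup B,\qquad A=\mathcal U\cap\{p=0\},\quad B=\mathcal U\cap\{p=e_1\}.
\]

The path $\gamma(t)=\Psi(te_1,0)$, $0\le t\le M$, joins the centers of $A$ and $B$. We have
\begin{equation}\label{eq:action}
\int_\gamma p\,dq=s+\int_0^1tG_1''(t)\,dt .
\end{equation}
The change of phase along $\gamma$ is zero. Indeed, the tangent planes along $\gamma$ are the images of $\R^m$ under two linear shears, given by the Hessians of $F$ and $G$. Multiplying both Hessians by $\tau\in[0,1]$ contracts this path of planes. Its end points stay equal to $\R^m$, because the Hessian of $F$ vanishes there.

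\smallskip\noindent(Step 2: Surgery.)
Replace $B$ by the graph $B'$ of $df$ over $(-1,1)^m$. It meets $A$ transversely at $c_0$ and $c_1$ and nowhere else. Near $c_j$ the Darboux chart
\[
(q,p)\mapsto\bigl(q-(\nabla f)^{-1}(p),\,p\bigr)
\]
takes $A$ to $\R^m$ and $B'$ to $i\R^m$. Let $\zeta$ be a curve in $\C$ obtained by rounding the corner of the first quadrant very near $0$, and orient it from the imaginary axis to the real axis. Following \cite{Po}, we replace $\R^m\cup i\R^m$ by $\zeta\cdot S^{m-1}$ in the chart at $c_1$, and by $\bar\zeta\cdot S^{m-1}$ in the chart at $c_0$. All these changes take place in a compact subset of $\mathcal U$ disjoint from $\gamma$, and do not depend on $s$. Let $N$ be the image of the resulting embedded Lagrangian submanifold under $\Psi^{-1}$. Since $\Psi$ preserves areas and Maslov indices, we compute before applying $\Psi^{-1}$.

The group $H_1(N;\Z)$ is freely generated by loops $\ell_0,\ell_1$. The loop $\ell_j$ follows $\gamma$, runs in $B'$ to $c_j$, crosses the handle there, and returns in $A$.

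\smallskip\noindent(Step 3: Maslov indices.)
The phase of the graph of a symmetric matrix with eigenvalues $\lambda_i$ has the continuous lift $\frac1\pi\sum\arctan\lambda_i$. Let $P$ be the Hessian of $f$ at $c_j$. The differential of our chart is joined to the identity by the shears $(q,p)\mapsto(q-\tau P^{-1}p,p)$. They fix $\R^m$ and take the graph of $P$ to the graph of $P/(1-\tau)$, whose lifted phase tends to $(m-2j)/2$ as $\tau\to1$. So $\mu(\ell_j)$ is the sum of $(m-2j)/2$ and the change of phase across the handle, the latter computed in the chart.

The phase of $\zeta\cdot S^{m-1}$ is $\frac1\pi(\arg\zeta'+(m-1)\arg\zeta)$. Along $\zeta$, the angle $\arg\zeta'$ increases by $\pi/2$ and $\arg\zeta$ decreases by $\pi/2$. The change of phase is thus $-(m-2)/2$ for $\zeta$, and $(m-2)/2$ for $\bar\zeta$. Hence
\[
\mu(\ell_1)=0,\qquad\mu(\ell_0)=m-1.
\]
Both are even, so $N$ is orientable. This proves (1).

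\smallskip\noindent(Step 4: Areas.)
By \eqref{eq:action} we have $\omega(\ell_j)=C-s-f(c_j)+\epsilon_j$. Here $C$ is independent of $j$ and $s$, and the corrections $\epsilon_j$ due to the handles are independent of $s$ and as small as we like. So we may assume $a_1:=\omega(\ell_0)-\omega(\ell_1)>0$. Choosing $s$ with $\omega(\ell_1)=0$, we obtain (2).
\end{proof}

\subsection{Modification of the zero section of $T^*S^n$}

Let $n\ge3$. Put $m=n$ if $n$ is odd and $m=n-1$ if $n$ is even, and put
\[
d=m-1 .
\]
Thus $d$ is even and $d\ge2$. Choose an open set $Y\subset S^n$ which misses the two poles, and which is diffeomorphic to $\R^m$ if $n$ is odd and to $S^1\times\R^m$ if $n$ is even. In $T^*Y$ replace the zero section by $N_Y=N$ or $N_Y=S^1\times N$, respectively. We obtain a closed connected Lagrangian submanifold $L_1\subset T^*S^n$. It coincides with the zero section over the complement of a compact set $K\subset Y$. For $\delta>0$ let $L_\delta$ be its image under multiplication of the fibers by $\delta$.

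\begin{prop}\label{prop:L}
The submanifold $L=L_\delta$ has the following properties.
\begin{enumerate}
\item $L$ is spin and its homology is torsion free. Its Poincar\'e polynomial is
\[
\begin{cases}1+2\nu(t+t^{n-1})+t^n&\text{if $n$ is odd},\\ 1+2\nu(t+t^2+t^{n-2}+t^{n-1})+t^n&\text{if $n$ is even}.\end{cases}
\]
\item Put $a=\delta a_1$. Then $(\omega(\beta),\mu(\beta))\in\Z\cdot(a,d)$ for all $\beta\in H_2(T^*S^n,L;\Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
The projection $L\to S^n$ is the identity over $S^n\setminus K$. In particular it has degree one and is onto in homology. The projection $N_Y\to Y$ is onto in homology as well. By excision the two maps have the same kernel. This kernel is $\widetilde H_*(N)$ if $n$ is odd and $H_*(S^1)\otimes\widetilde H_*(N)$ if $n$ is even, which determines the homology of $L$. It also shows that $H_1(L;\Z/2)$ and $H_2(L;\Z/2)$ are carried by the spin manifold $N_Y$. Hence $w_1(L)=w_2(L)=0$, and (1) follows.

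Since $n\ge3$, the boundary map $H_2(T^*S^n,L)\to H_1(L)$ is an isomorphism, and $H_1(L)$ is generated by loops in $N$. So (2) follows from Proposition \ref{prop:model} (2).
\end{proof}

\section{Disks of small area}\label{sec:small}

We return to Situation \ref{situ:main}. To study the small disks we place $L$ in a second closed manifold $X'$, in which it is monotone.

Let $X'$ be a smooth hypersurface of large degree in an abelian variety of dimension $n+1$, with the K\"ahler form induced by a projective embedding. Its symplectic class and its first Chern class are pulled back from the abelian variety, so they vanish on $\pi_2(X')$. It contains a Lagrangian sphere, namely a vanishing cycle of a nodal degeneration.

Take $r>0$ so small that $\mathcal W=\{|p|\le r\}\subset T^*S^n$ embeds as a Weinstein neighborhood both of this sphere in $X'$ and of $S$ in $X$, the latter inside the given neighborhood of $S$. For small $\delta$ we regard $L=L_\delta\subset\mathcal W$ as a submanifold of either space. Fix compatible almost complex structures on $X$ and $X'$ which agree on $\mathcal W$.

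\begin{lem}\label{lem:confine}
There is $E>0$ such that the following holds in $X$ and in $X'$, for all small $\delta$ and all $J$ close to the fixed almost complex structure.
\begin{enumerate}
\item Nonconstant $J$-holomorphic spheres have area at least $E$.
\item A nonconstant $J$-holomorphic disk with boundary on $L_\delta$ and area less than $E$ lies in the interior of $\mathcal W$. Its boundary misses a fixed neighborhood of the north pole.
\item There is a Hamiltonian diffeomorphism $\varphi$ such that $\varphi(L_\delta)$ meets $L_\delta$ transversely in two points.
\end{enumerate}
\end{lem}

\begin{proof}
Items (1) and (2) follow from the monotonicity lemma \cite{Si}. For small $\delta$ we have $L_\delta\subset\{|p|<r/3\}$, so a disk which reaches $\partial\mathcal W$ crosses a fixed shell disjoint from its boundary. In a fixed small ball about the north pole, $L_\delta$ is the zero section. No nonconstant disk is contained in this ball, by Stokes' theorem. So a disk with a boundary point near the center must leave the ball, and the boundary version of the monotonicity lemma applies. The resulting lower bounds on the area are independent of $\delta$.

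For (3), let $h$ be the height function on $S^n$, scaled so that $|dh|<r/3$. It has no critical point in $K$. Cutting off its pull-back near $\partial\mathcal W$, we get a Hamiltonian diffeomorphism $\varphi$ which acts on $L_\delta$ as fiberwise translation by $dh$. For small $\delta$ there is no intersection point over $K$. Over $S^n\setminus K$ the intersection points are the two poles.
\end{proof}

\begin{situ}\label{situ:small}
We fix $\delta$ so small that Lemma \ref{lem:confine} holds and $10a<E$, and write $L=L_\delta$. By Proposition \ref{prop:L} (2), every effective class, in $X$ or in $X'$, satisfies
\begin{equation}\label{eq:gap}
\omega(\beta)>10a\qquad\text{or}\qquad(\omega(\beta),\mu(\beta))=(ja,jd)\ \text{ for an integer }j\ge1 .
\end{equation}
Disks of area $a$ are simple, because $a$ is the least possible area \cite{La}. We perturb $J$ slightly in the interior of $\mathcal W$ so that they are regular, and use the same perturbation in $X$ and in $X'$. We also use the same spin structure on $L$. $\diamond$
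\end{situ}

For $z\in\operatorname{Hom}(H_1(L;\Z),\Lambda^*)$ put
\[
D(z)=\sum_{\omega(\beta)=a}z(\partial\beta)\,\m_{1,\beta},\qquad D=D(1).
\]
This is an operator of degree $1-d$ whose entries are Laurent polynomials in $z$ with complex coefficients. All disks of area $a$ lie in $\mathcal W$. So, by (V), \emph{$D(z)$ is the same for $X$ and for $X'$}. When $n$ is even we put
\[
H^{\rm mid}=\bigoplus_{0<2i<n}H^{2i},
\]
which has dimension $4\nu$.

\begin{prop}\label{prop:acyclic}
If $n$ is odd, then $D:H^{n-1}\to H^1$ is an isomorphism. If $n$ is even, then the sequence
\[
0\longrightarrow H^{n-1}\xrightarrow{\ D\ }H^{\rm mid}\xrightarrow{\ D\ }H^1\longrightarrow0
\]
is exact.
\end{prop}

\begin{proof}
We work in $X'$, with $u=0$ and trivial $\rho$. The boundary of any disk in $(X',L)$ can be capped in $\mathcal W$, and the resulting sphere has zero area and zero Chern number. So \emph{all} effective classes satisfy the second alternative in \eqref{eq:gap}. In particular $\m_{0,\beta}$ has degree at most $0$, and $b=0$ is a weak bounding cochain. The differential is
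\[
\m_1=T^aD+\sum_{j\ge2}T^{ja}D_j,\qquad\deg D_j=1-jd.
\]
It follows that $D^2=0$. Write $HF'$ for the cohomology of $\m_1$. By (VII) and Lemma \ref{lem:confine} (3),
\begin{equation}\label{eq:two}
\dim_\Lambda HF'\le2 .
\end{equation}
The class $\pt$ is represented by a form supported near the north pole. So (V) and Lemma \ref{lem:confine} (2) give
\begin{equation}\label{eq:pole}
D\pt=0,\qquad\langle Dx,\pt\rangle=0\quad\text{for all }x.
\end{equation}

\smallskip\noindent(Case 1: $n$ is odd.)
Here $d=n-1$. By degrees and \eqref{eq:pole}, the only components of $\m_1$ which can be nonzero are $T^aD:H^{n-1}_\Lambda\to H^1_\Lambda$ and, if $n=3$, $T^{2a}D_2:H^3_\Lambda\to H^0_\Lambda$. Thus $H^{n-1}_\Lambda\oplus H^1_\Lambda$ is a direct summand of the complex. Its cohomology has dimension $2\kappa$, where $\kappa=\dim\ker(D|_{H^{n-1}})$. By \eqref{eq:two}, $\kappa\le1$.

We claim that $\kappa$ is even. Let $\omega(\beta)=a$. The moduli space $\mathcal M_0(\beta)$ of unmarked disks is a closed oriented manifold of dimension $2n-4$. The space $\mathcal M_1(\beta)$ of disks with one boundary marked point is a circle bundle over it. Up to a set of measure zero, $\mathcal M_2(\beta)$ is the fiber product of two copies of this bundle. Let $\tau(x)$ be the integral of $\ev^*x$ along the circles. For $x,y\in H^{n-1}$, property (V) gives
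\[
\langle\m_{1,\beta}(x),y\rangle=\pm\int_{\mathcal M_0(\beta)}\tau(x)\wedge\tau(y),
\]
with a sign independent of $x,y$. The forms $\tau(x),\tau(y)$ have odd degree $n-2$. So $\langle Dx,y\rangle$ is a skew-symmetric form on a space of even dimension $2\nu$. Hence $\kappa$ is even, and so $\kappa=0$.

\smallskip\noindent(Case 2: $n$ is even.)
Here $d=n-2$ and $\chi(L)=2$. By \eqref{eq:two}, $HF'$ is two-dimensional and purely even. In particular $\one$ is not exact.

Let $x\in H^{n-1}$ and $Dx=0$. For $j\ge2$ the element $D_jx$ has degree $n-j(n-2)\le0$. So $\m_1(x)$ is a multiple of $\one$, and must vanish. As $HF'$ has no odd part, $x$ is exact. But by degrees the only possible component of $\m_1$ with values in $H^{n-1}_\Lambda$ is $T^aD:H^4_\Lambda\to H^3_\Lambda$ for $n=4$, and this vanishes by \eqref{eq:pole}. Hence $x=0$.

So $D:H^{n-1}\to H^2$ is injective. By (III) its transpose is $\pm D:H^{n-2}\to H^1$, which is therefore surjective. Exactness in the middle follows from $D^2=0$ and the dimensions $2\nu,4\nu,2\nu$.
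\end{proof}

\section{Proof of Theorem \ref{thm:main}: The case of odd dimension}\label{sec:odd}

From now on we are in Situation \ref{situ:small}, and all operations are those of $L\subset X$. We begin with three observations which hold for both parities of $n$.

First, Theorem \ref{thm:main} (1) and the topological statement in (3) follow from Section \ref{sec:construction}. For (4), suppose that $L(u')$ is Hamiltonian isotopic to $L(u)$. Then all the numbers $\omega(\beta)+u'(\partial\beta)$ lie in the countable group $\omega(H_2(X,L(u);\Z))$. The map $\partial$ is onto $H_1(L;\Z)$, since $\mathcal W$ is simply connected. So there are only countably many possibilities for $u'$.

Second, Lemma \ref{lem:confine} (3) persists for $L(u)$ when $u$ is small. By (VII), it is therefore enough to prove $\dim_\Lambda HF(L(u),\rho,b)\ge2$.

Third, if $\partial\beta$ has finite order then it is zero, so $\beta$ comes from a class $A\in H_2(X;\Z)$ and $\mu(\beta)=2c_1(A)$. Thus \eqref{eq:c1} gives
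\begin{equation}\label{eq:infinite}
\mu(\beta)\in\{n+1,\,2-n\}\quad\Longrightarrow\quad\partial\beta\text{ has infinite order}.
\end{equation}

Now let $n$ be odd, so that
\[
H^{\rm even}=\C\one\oplus H^{n-1},\qquad H^{\rm odd}=H^1\oplus\C\pt.
\]

\begin{lem}\label{lem:rigid}
For all $k\ge0$ and all $\beta$, the element $\m_{k,\beta}(\pt,\dots,\pt)$ is a multiple of $\one$. It is zero if $\partial\beta\ne0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:acyclic}, the map $D(\rho):H^{n-1}\to H^1$ is invertible for $\rho$ in a nonempty Zariski open subset of $(\C^*)^{2\nu}$. Take such a $\rho$. Take $u=0$ and $b=x\pt$, where $x\in\Lambda_+$ is arbitrary.

Consider $\m_1^b$ on $H^{n-1}_\Lambda$. The terms with $\beta=0$ vanish, by (I) and by degrees. By Lemma \ref{lem:top} the other terms take values in $H^1_\Lambda$. By \eqref{eq:gap}, the resulting matrix is $T^aD(\rho)$ plus terms of valuation greater than $a$. Hence
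\begin{equation}\label{eq:iso}
\m_1^b:H^{n-1}_\Lambda\longrightarrow H^1_\Lambda\quad\text{is an isomorphism.}
\end{equation}

Write $\m_0^b=W\one+o$ with $W\in\Lambda$ and $o\in H^{n-1}_\Lambda$. By \eqref{eq:bianchi} we have $\m_1^b(o)=0$, and so $o=0$ by \eqref{eq:iso}. That is,
\begin{equation}\label{eq:series1}
\sum_{k,\beta}x^k\,T^{\omega(\beta)}\rho(\partial\beta)\,\pr_{H^{n-1}}\m_{k,\beta}(\pt,\dots,\pt)=0 .
\end{equation}
Thus $b$ is a weak bounding cochain and $(\m_1^b)^2=0$. By \eqref{eq:iso} every $\alpha\in H^1$ is exact, so $\m_1^b(\alpha)=0$. By (IV) this says
\begin{equation}\label{eq:series2}
\sum_{k,\beta}x^k\,T^{\omega(\beta)}\rho(\partial\beta)\,\alpha(\partial\beta)\,\m_{k,\beta}(\pt,\dots,\pt)=0 .
\end{equation}

Each term of \eqref{eq:series1} and of \eqref{eq:series2} vanishes separately. Indeed, a power series over $\Lambda_0$ which vanishes for all $x\in\Lambda_+$ is zero. The coefficient of $x^kT^\lambda$ is then a Laurent polynomial in $\rho$ which vanishes on a Zariski dense set, so it is zero. Finally, distinct classes with the same boundary and area have different Maslov indices, so they contribute to different degrees. Since $H_1(L;\Z)$ is torsion free and $\alpha$ is arbitrary, the lemma follows.
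\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for odd $n$]
We draw the following conclusions for every $\beta$.
\begin{enumerate}
\item[(a)] $\m_{0,\beta}\in\C\one$, by Lemma \ref{lem:rigid}.
\item[(b)] $\m_{1,\beta}(\alpha)=\alpha(\partial\beta)\m_{0,\beta}=0$ for $\alpha\in H^1$, by (IV) and Lemma \ref{lem:rigid}.
\item[(c)] $\m_{1,\beta}(\pt)=0$. Otherwise Lemma \ref{lem:rigid} would give $\mu(\beta)=n+1$ and $\partial\beta=0$, contrary to \eqref{eq:infinite}.
\item[(d)] $\m_{1,\beta}(\one)=0$ and $\m_{1,\beta}(H^{n-1})\subset H^1$, by (II) and Lemma \ref{lem:top}.
\end{enumerate}
These statements concern the individual maps $\m_{k,\beta}$. By (VI) they therefore apply to $L(u)$, with the weights \eqref{eq:weights}, for every small $u$ and every $\rho$. By (a), $b=0$ is a weak bounding cochain. By (b), (c) and (d), the classes $\one$ and $\pt$ are cocycles and the image of $\m_1$ lies in $H^1_\Lambda$. Hence $\dim_\Lambda HF(L(u),\rho,0)\ge2$, as required.
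\end{proof}

\section{Proof of Theorem \ref{thm:main}: The case of even dimension}\label{sec:even}

Let $n$ be even. Since $\chi(L)=2$, the Floer cohomology has dimension at least $2$ as soon as it is defined. So we only have to find a weak bounding cochain on $L(u)$. We remove half of the obstruction by a contraction argument. The other half then vanishes by \eqref{eq:bianchi}.

Put $V=D(H^{n-1})$ and choose a complement $V'$, so that $H^{\rm mid}=V\oplus V'$. Consider the square matrices of size $2\nu$
\[
A(z)=\pr_V\circ D(z)|_{H^{n-1}},\qquad B(z)=D(z)|_{V'},
\]
the second of which takes values in $H^1$. By Proposition \ref{prop:acyclic} both are invertible at $z=1$. So their determinants are nonzero Laurent polynomials.

Take $u$ so small that Lemma \ref{lem:flux} holds with $\epsilon=1/(100\nu)$. Then, for any $\rho$ and any effective $\beta$,
\begin{equation}\label{eq:valw}
\val w(\beta)\ge0.99\,\omega(\beta).
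\end{equation}

\begin{lem}\label{lem:inverse}
There is $\rho$ such that, for $z(\gamma)=\rho(\gamma)T^{u(\gamma)}$, the matrices $T^aA(z)$ and $T^aB(z)$ are invertible and their inverses have valuation at least $-1.04\,a$.
\end{lem}

\begin{proof}
The entries of $A(z)$ have valuation at least $-\epsilon a$. Write $\det A(z)=\sum_\gamma c_\gamma z(\gamma)$. Each $\gamma$ with $c_\gamma\ne0$ is a sum of $2\nu$ boundaries of effective classes of area $a$, so $|u(\gamma)|\le2\nu\epsilon a$. For $\rho$ in a nonempty Zariski open set, the terms of lowest valuation in this sum do not cancel. Then $\val\det A(z)\le2\nu\epsilon a$, and Cramer's rule gives $\val A(z)^{-1}\ge-4\nu\epsilon a=-0.04\,a$. The same argument applies to $B(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for even $n$]
Fix $\rho$ and $z$ as in Lemma \ref{lem:inverse}. By \eqref{eq:gap} and \eqref{eq:valw},
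\begin{equation}\label{eq:rest}
\m_1=T^aD(z)+\m_1',\qquad\val\m_1'\ge1.98\,a .
\end{equation}
Classes of area at most $10a$ have Maslov index at least $2$, so they contribute only to the $H^0$-component of $\m_0$. Hence
\begin{equation}\label{eq:m0}
\val(\pr_V\m_0)\ge9a .
\end{equation}

For $b\in H^{n-1}\otimes\Lambda_+$, the equation $\pr_V\m_0^b=0$ is equivalent to $b=\Phi(b)$, where
\[
\Phi(b)=-\bigl(T^aA(z)\bigr)^{-1}\pr_V\Bigl(\m_0+\m_1'(b)+\sum_{k\ge2}\m_k(b,\dots,b)\Bigr).
\]
All the $\m_k$ have coefficients in $\Lambda_0$. By \eqref{eq:rest}, \eqref{eq:m0} and Lemma \ref{lem:inverse}, $\Phi$ maps the complete set $\{\val b\ge3a\}$ into itself, and on this set
\[
\val\bigl(\Phi(b)-\Phi(b')\bigr)\ge\val(b-b')+0.9\,a .
\]
So $\Phi$ has a fixed point $b$ with $\val b\ge3a$.

The $H^n$-component of $\m_0^b$ is zero. For the terms with $k\ge1$ this follows from Lemma \ref{lem:top}, together with $\m_{2,0}(b,b)\in H^{2n-2}_\Lambda=0$. A term $\m_{0,\beta}$ of degree $n$ has $\mu(\beta)=2-n$, and it vanishes by \eqref{eq:infinite} and Lemma \ref{lem:top}. Therefore
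\[
\m_0^b=W\one+o,\qquad W\in\Lambda,\quad o\in V'\otimes\Lambda .
\]
By \eqref{eq:bianchi}, $\m_1^b(o)=0$. By \eqref{eq:rest} and $\val b\ge3a$, the restriction of $\pr_{H^1}\circ\m_1^b$ to $V'\otimes\Lambda$ differs from $T^aB(z)$ by a matrix of valuation at least $1.98\,a$. It is invertible by Lemma \ref{lem:inverse}. Hence $o=0$, and $b$ is a weak bounding cochain on $L(u)$. This finishes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Finiteness in dimensions two and four}\label{sec:low}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $QH_{\mathfrak b}(X;\Lambda)$ be semisimple, and let $e_1,\dots,e_l$ be the units of its field factors. A relatively spin submanifold is oriented, so there are three cases.

\smallskip\noindent(Case 1: $L=S^2$.) Then $H^1(L;\R)=0$ and there is nothing to prove.

\smallskip\noindent(Case 2: $L$ is a circle or a torus.) This is the known case recalled in Section \ref{sec:intro}. Taking the forms $\alpha_u$ translation invariant, we make the $L(u)$ pairwise disjoint. By \cite[Theorem 1.6]{FOOO3}, a $\mathfrak b$-essential Lagrangian submanifold is superheavy with respect to one of the $e_i$. Two sets which are superheavy for the same $e_i$ intersect. So at most $l$ of the $L(u)$ are $\mathfrak b$-essential.

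\smallskip\noindent(Case 3: $L$ is a surface of genus $g\ge2$.) We show that this does not occur. We have $[L]^2=2g-2>0$ and $\omega([L])=0$, so $b^+(X)\ge2$. Hence $X$ is not a blow-up of a rational or ruled surface. By McDuff's theorem \cite{Mc}, for generic $J$ no nonconstant holomorphic sphere passes through a generic point of $X$. So all genus zero Gromov--Witten invariants of nonzero classes with a point insertion vanish. The point class then has square zero in $QH_{\mathfrak b}(X;\Lambda)$, contradicting semisimplicity.
\end{proof}

\end{document}
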